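\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools,stmaryrd,enumitem}
\usepackage[top=3cm,bottom=3cm,left=2cm,right=2cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conjecture}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qb}{\overline{\Q}}
\newcommand{\pe}{\mathfrak{p}}
\newcommand{\qu}{\mathfrak{q}}
\newcommand{\er}{\mathfrak{r}}
\newcommand{\Qu}{\mathfrak{Q}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cy}{\mathrm{c}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\wtk}{\widetilde{k}}
\newcommand{\bbr}[1]{\llbracket #1\rrbracket}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Hom}{Hom}
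\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\rank}{rank}

\title{On Greenberg's Generalized Conjecture over a $p$-rational CM-field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the unramified Iwasawa module of the maximal multiple $\Z_p$-extension of a CM-field $k$ in which an odd prime $p$ is totally split. By bounding the constant term of its characteristic element, we prove Greenberg's Generalized Conjecture when $k$ is $p$-rational. The proof is unconditional if the $p$-adic primes generate the $p$-class group, or if $[k:\Q]\geq 26$. In the remaining cases it assumes the algebraic independence of $p$-adic logarithms. If $k$ is quartic and the $p$-adic primes generate the $p$-class group, only the real quadratic subfield needs to be $p$-rational. We also prove the weak form of the conjecture, with no further assumption, whenever $[k:\Q]\geq 8$.
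\end{abstract}

\section{Introduction}
Fix a prime number $p$. For a field $K$ algebraic over $\Q$, write $L(K)$ for its maximal unramified abelian pro-$p$-extension. If ramification is allowed above a set $\Sigma$ of $p$-adic primes, or at all $p$-adic primes, we write $M_\Sigma(K)$ or $M_p(K)$ instead. The corresponding Galois groups over $K$ are $X(K)$, $X_\Sigma(K)$ and $X_p(K)$. The Galois group of the maximal unramified metabelian pro-$p$-extension of $K$ is $\mathcal{G}^{(2)}(K)$.

For a number field $k$, let $k^\cy_\infty$ be its cyclotomic $\Z_p$-extension and $\wtk$ the composite of all its $\Z_p$-extensions. Put $\Gamma\coloneqq\Gal(\wtk/k)$ and $\Lambda\coloneqq\Z_p\bbr{\Gamma}$. The $\Lambda$-module $X(\wtk)$ is finitely generated and torsion \cite{Gr73}. We fix a generator $f$ of its characteristic ideal, and write $f(\one)\in\Z_p$ for its value at the trivial character. Let $\calT(k)$ be the torsion subgroup of $X_p(k)$, and $A'(k)$ the $p$-part of the class group of $\mathcal{O}_k[1/p]$.

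\subsection{Greenberg's Generalized Conjecture over CM-fields}
\begin{conjecture}[GGC {\cite[Conjecture~(3.5)]{Gr01}}]
The $\Lambda$-module $X(\wtk)$ is pseudo-null. Equivalently, $f(\one)\in\Z_p^\times$.
\end{conjecture}
The weak form (wGGC) asks only that $X(\wtk)$, if non-zero, contain a non-zero pseudo-null submodule. Our starting point is the main theorem of a recent article of Yanagisawa.

\begin{thm}[{\cite[Theorem~1.12]{Y}}]\label{thm Y}
Let an odd prime $p$ be totally split in a quartic CM-field $k$, and let $\Sigma$ be a $p$-adic CM-type. If $X(k^\cy_\infty)\simeq\Z_p^2$, the following four statements are equivalent: \textup{(i)} GGC; \textup{(ii)} wGGC; \textup{(iii)} $L(\wtk)\neq M_\Sigma(\wtk)$; \textup{(iv)} $\mathcal{G}^{(2)}(k^\cy_\infty)$ is not free metabelian.
\end{thm}
For any CM-field of degree at least $4$ in which the odd prime $p$ is totally split, (i) implies (ii), and (ii) implies both (iii) and (iv) (see \cite[Proposition~5.1]{Y} and \cite[Proposition~2.1]{Fu11}). So the essential statement is (i). In arbitrary degree, the principal known result on it is the following.

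\begin{thm}[Minardi \cite{Mi}, Itoh \cite{It}, Fujii {\cite[Theorem~2]{Fu17}}]\label{thm Fujii}
Let an odd prime $p$ be totally split in a CM-field $k$. If the class number of $k$ is prime to $p$ and $X((k^+)^\cy_\infty)=0$, then GGC is true for $(k,p)$.
\end{thm}
This is extended to certain non-CM fields in \cite[Theorem~1.16]{Y2}, again with class number prime to $p$.

\subsection{$p$-rational fields}
Let $k$ be a CM-field of degree $2d$ in which the odd prime $p$ is totally split. It is called $p$-rational if $X_p(k)\simeq\Z_p^{d+1}$, that is, if Leopoldt's Conjecture holds and $\calT(k)=0$. Since $M_p(k)/k^\cy_\infty$ is unramified, its Galois group is the module of coinvariants of $X(k^\cy_\infty)$. Hence
\[
k\text{ is $p$-rational}\iff X(k^\cy_\infty)\text{ is generated by $d$ elements over }\Z_p\bbr{\Gal(k^\cy_\infty/k)}.
\]
The fields in Theorems~\ref{thm Y} and \ref{thm Fujii} are all $p$-rational and have $A'(k)=0$ (see \cite[\S2.4]{Ok} and \cite[Proposition~6.2]{Ng}). Assim and Boughadi \cite[\S5]{AB} asked whether $p$-rational fields satisfy GGC. For certain $p$-rational imaginary quadratic fields, wGGC was obtained by Murakami \cite{Mu}.

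\subsection{Main results}
We say that $(k,p)$ satisfies $(\ast)$ if \emph{at least one} of the following holds.
\begin{enumerate}[label=(\alph*)]
\item $A'(k)=0$.
\item $[k:\Q]\geq 26$.
\item Any $\Q$-linearly independent $p$-adic logarithms of algebraic numbers are algebraically independent.
\end{enumerate}

\begin{thm}\label{thm main}
Let an odd prime $p$ be totally split in a CM-field $k$, and assume $(\ast)$. If $k$ is $p$-rational, then GGC is true for $(k,p)$.
\end{thm}
Case (a) contains Theorem~\ref{thm Fujii}, and shows that the four statements of Theorem~\ref{thm Y} are all true. Compared with Theorem~\ref{thm Y}, the degree is arbitrary, and $X(k^\cy_\infty)$ need only have $d$ generators over the Iwasawa algebra rather than over $\Z_p$. Theorem~\ref{thm main} is the case $\calT(k)=0$ of the following bound.

\begin{thm}\label{thm bound}
Let an odd prime $p$ be totally split in a CM-field $k$. Assume $(\ast)$ and Leopoldt's Conjecture for $(k,p)$. Then $f(\one)$ divides $\#\calT(k)$.
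\end{thm}
The next two results are unconditional, and apply also to fields that are not $p$-rational.

\begin{thm}\label{thm quartic}
Let an odd prime $p$ be totally split in a quartic CM-field $k$. If $A'(k)=0$ and $X((k^+)^\cy_\infty)=0$, then GGC is true for $(k,p)$.
\end{thm}

\begin{thm}\label{thm weak}
Let an odd prime $p$ be totally split in a CM-field $k$ of degree at least $8$. Then $X(\wtk)$ has a non-zero pseudo-null submodule. Hence statements \textup{(ii)}, \textup{(iii)} and \textup{(iv)} are true for $k$.
\end{thm}

\begin{rem}
Statement (c) is a special case of the $p$-adic Schanuel Conjecture. As reported in \cite{VP}, a proof of that conjecture was announced by OpenAI in December 2026. We have not checked it, so we keep (c) as an assumption. It is needed only when $[k:\Q]\leq24$ and $A'(k)\neq0$, and is used only in \S\ref{subsection AI}. Granting it, Theorem~\ref{thm main} answers the question of Assim and Boughadi for all CM-fields and all totally split odd primes. When $\calT(k)\neq0$, we do not prove GGC beyond Theorem~\ref{thm quartic}.
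\end{rem}

The proof of Theorem~\ref{thm bound} has two steps. The first is group theory (Proposition~\ref{prop bound}): if $f$ vanishes at no character of finite order, then $f$ divides $\#\calT(k)$ times the norm element in a suitable finite group ring. This step is modelled on Torres' formula for links and on the polar part of Turaev's torsion \cite{Tu}. The second step excludes zeros of finite order by transcendence theory. Its induction on ramified primes (Proposition~\ref{prop descent}) is a local version of the method of Minardi, Itoh and Fujii. In case (c) we also use a first-order argument like that of Libgober \cite{Li}, and a specialization of logarithms like that of Jaulent \cite{Ja}.

\subsection*{Structure of the article}
The algebraic tools and the transcendence theorems are in \S\ref{section prelim}. Decomposition groups and units are studied in \S\ref{section lemmas}, and the zeros of $f$ in \S\ref{section nonvanishing}. The main results are deduced in \S\ref{section proofs}, and \S\ref{section example} gives an example.

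\section{Preliminaries}\label{section prelim}
We regard $\Qb$ as a subfield of $\Qb_p$. In \S\S\ref{subsection cocycles}--\ref{subsection bound}, $G$ is a finitely generated pro-$p$-group, and $X$ is a closed abelian normal subgroup with $\Gamma\coloneqq G/X\simeq\Z_p^m$, $m\geq1$. We suppose that $X$ is finitely generated and torsion over $\Lambda\coloneqq\Z_p\bbr{\Gamma}$, with characteristic ideal $(f)$. Put $[g,h]\coloneqq ghg^{-1}h^{-1}$.

\subsection{Characters and cocycles}\label{subsection cocycles}
Let $\eta\colon\Lambda\to C$ be a ring homomorphism to a field. For a finitely generated $\Lambda$-module $M$, put $M(\eta)\coloneqq\Hom_\Lambda(M,C)$. This is non-zero exactly when $\Ker\eta$ lies in the support of $M$.

\begin{lem}\label{lem cocycle}
Let $\xi\in X(\eta)$, and let $u\in G$ satisfy $\eta(u)\neq1$. Then $c(g)\coloneqq\xi([u,g])/(\eta(u)-1)$ extends $\xi$ to $G$, and
\begin{equation}\label{eq cocycle}
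c(gh)=c(g)+\eta(g)c(h),\qquad \xi([g,h])=(\eta(g)-1)c(h)-(\eta(h)-1)c(g).
\end{equation}
In particular, if $\eta(g)=1$ and $g$ commutes with some $h$ with $\eta(h)\neq1$, then $c(g)=0$ and $\xi([g,G])=0$.
\end{lem}
\begin{proof}
We have $[u,x]=(u-1)x$ for $x\in X$, and $[u,gh]=[u,g]\cdot g[u,h]g^{-1}$. So $c$ extends $\xi$ and satisfies the first formula. Applying $c$ to $gh=[g,h]hg$ gives the second, which implies the last assertion.
\end{proof}

By a \emph{character} we always mean a character $\chi\colon\Gamma\to\Qb_p^\times$ of finite order. We extend it to $\Lambda$ and write $f(\chi)\coloneqq\chi(f)$. If $\chi$ is trivial on a closed subgroup $B\subseteq\Gamma$, let $R_B$ be the localization of $\Z_p\bbr{\Gamma/B}$ at the kernel of $\chi$. The ring $\Z_p\bbr{\Gamma/B}[1/p]$ is a product of rings $\Z_p[\zeta]\bbr{T_1,\dots,T_r}[1/p]$, where $r=\rank_{\Z_p}\Gamma/B$. The factors correspond to the conjugacy classes of characters of the torsion subgroup of $\Gamma/B$. Thus $R_B$ is a regular local ring of dimension $r$, and the kernel of $\Lambda\to R_B$ depends only on the restriction of $\chi$ to that torsion subgroup.

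\subsection{A bound for the constant term}\label{subsection bound}
\begin{prop}\label{prop bound}
Let $g_j,h_j\in G$ $(1\leq j\leq n)$ satisfy $[g_j,h_j]=1$. Let $B\subseteq\Gamma$ be the closed subgroup generated by the images of the $g_j$, and put $Q\coloneqq G_\ab/\langle g_1,\dots,g_n\rangle$. Suppose that
\begin{enumerate}[label=(\arabic*)]
\item $f(\chi)\neq0$ for every character $\chi$;
\item $\Gamma/B$ has $\Z_p$-rank $1$, and every $h_j$ has infinite order in it;
\item the kernel of $Q\to\Gamma/B$ has finite order $t$.
\end{enumerate}
Then $f(\one)$ divides $t$.
\end{prop}
\begin{proof}
Write $I(\cdot)$ for the augmentation ideal of a completed group algebra over $\Z_p$. Put $\calA\coloneqq\Lambda\mathbin{\widehat\otimes}_{\Z_p\bbr{G}}I(G)$ and $\partial g\coloneqq1\otimes(g-1)\in\calA$. Then $\partial(gh)=\partial g+g\,\partial h$ and $\calA_\Gamma=G_\ab$, and there is the standard exact sequence
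\[
0\longrightarrow X\longrightarrow\calA\longrightarrow I(\Gamma)\longrightarrow0,\qquad \partial g\longmapsto g-1.
\]
At a prime $\Qu$ of height one it gives $\calA_\Qu\simeq X_\Qu\oplus\Lambda_\Qu$, so $\Fitt_1(\calA)_\Qu=f\Lambda_\Qu$. As $\Lambda$ is factorial, $\Fitt_1(\calA)\subseteq f\Lambda$.

Put $\Omega\coloneqq\Z_p\bbr{\Gamma/B}$ and $\calA'\coloneqq(\Omega\otimes_\Lambda\calA)/\langle\partial g_1,\dots,\partial g_n\rangle$. We claim that
\begin{equation}\label{eq Fitt}
\Fitt_1(\calA')\subseteq f\Omega.
\end{equation}
Since $g_j$ and $h_j$ commute, $(h_j-1)\partial g_j=(g_j-1)\partial h_j$, and this is zero in $\Omega\otimes_\Lambda\calA$. So $\calA'$ and $\Omega\otimes_\Lambda\calA$ agree after inverting $\prod_j(h_j-1)$, and a power of this product carries $\Fitt_1(\calA')$ into $f\Omega$. It remains to see that $h_j-1$ is not a zero-divisor on $\Omega/f\Omega$. Suppose that $(h_j-1)x=fy$. By (2), $\Omega/(h_j-1)$ is the group ring of a finite quotient of $\Gamma$, so $f$ is not a zero-divisor in it by (1). Thus $y=(h_j-1)y'$ for some $y'$. By (2) again, $h_j-1$ is not a zero-divisor in $\Omega$, so $x=fy'$. This proves \eqref{eq Fitt}.

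Choose $g_0\in G$ of infinite order in $\Gamma/B$. Let $\Delta\coloneqq\Gamma/\langle B,g_0\rangle$, a finite group with norm element $N_\Delta$, and put
\[
\calA''\coloneqq(\Z_p[\Delta]\otimes_\Omega\calA')/\langle\partial g_0\rangle.
\]
Only one relation has been added. Expanding minors along it and using \eqref{eq Fitt}, we get $\Fitt_0(\calA'')\subseteq f\Z_p[\Delta]$. On the other hand, $\calA''$ surjects onto $I(\Delta)$. So $\Fitt_0(\calA'')$ annihilates $I(\Delta)$, and is contained in $\Z_pN_\Delta$. Its image under the augmentation is generated by the order of $\calA''_\Delta=Q/\langle g_0\rangle$, which is $t\cdot\#\Delta$. Therefore $\Fitt_0(\calA'')=t\Z_pN_\Delta$.

It follows that $tN_\Delta=fy$ for some $y\in\Z_p[\Delta]$. Since $f$ is not a zero-divisor in $\Z_p[\Delta]$, the element $y$ is $\Delta$-invariant. So $y=y_0N_\Delta$ with $y_0\in\Z_p$, and $t=f(\one)y_0$.
\end{proof}

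\subsection{Results from transcendence theory}
Let $\log$ be the $p$-adic logarithm with $\log p=0$, and $v$ the valuation with $v(p)=1$. We extend both $\Qb$-linearly to $\Qb\otimes_\Z\Qb^\times$, which we write additively. Let $\overline{\Z}$ be the ring of algebraic integers.

\begin{thm}[Baker--Brumer \cite{Br}]\label{thm BB}
The map $\log$ is injective on $\Qb\otimes_\Z\overline{\Z}^\times$.
\end{thm}

\begin{thm}[Waldschmidt--Roy \cite{Ro}; see {\cite[\S2.2]{Ma}}]\label{thm WR}
Let $U$ and $W$ be non-zero finite-dimensional $\Qb$-vector spaces, with a bilinear pairing whose values lie in $\log(\Qb\otimes_\Z\Qb^\times)$. Put
\[
\theta\coloneqq\min_{0\neq U'\subseteq U}\frac{\dim(W/U'^{\perp})}{\dim U'}.
\]
Then the matrix of the pairing has rank at least $\frac{\theta}{1+\theta}\dim U$ over $\Qb_p$. In particular, its rank is $\dim U$ if $\theta>\dim U-1$.
\end{thm}

\section{Lemmas on CM-fields}\label{section lemmas}
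From now on, $k$ is a CM-field of degree $2d$ in which the odd prime $p$ is totally split, and $S$ is its set of $p$-adic primes. A \emph{pair} is a subset $\{\pe,\overline\pe\}$ of $S$, and a \emph{CM-type} is a subset containing exactly one prime from each pair. We apply \S\ref{section prelim} to $G\coloneqq\Gal(L(\wtk)/k)$ and $X\coloneqq X(\wtk)$. The group $G_\ab$ is a quotient of $X_p(k)$, so the kernel of $G_\ab\to\Gamma$ is a quotient of $\calT(k)$.

\subsection{Decomposition groups}
For $\pe\in S$, let $\tau_\pe\colon k\to\Q_p$ be the corresponding embedding. Let $\iota_\pe$ and $\phi_\pe$ be the images of $1+p$ and $p$ under the local reciprocity map at $\pe$, in $X_p(k)$ or in $\Gamma$. They generate the decomposition group, and $\iota_\pe$ generates the inertia group.

Put $V\coloneqq\Hom(\Gamma,\Q_p)$, and $a_\pe\coloneqq a(\iota_\pe)$ for $a\in V$. Class field theory identifies $V$ with the space of $(a_\pe)\in\Q_p^S$ such that $\sum_\pe a_\pe\log\tau_\pe u=0$ for all units $u$ of $k$. The units of $k^+$ have finite index in those of $k$, so $V$ contains
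\[
V_0\coloneqq\{a\in\Q_p^S\mid a_\pe+a_{\overline\pe}\text{ does not depend on }\pe\}.
\]
Leopoldt's Conjecture says that $V=V_0$. We call $a\in V_0$ \emph{rational} if it lies in $\Q^S$. Put $\ell\coloneqq\log/\log(1+p)$, and choose $\pi_\pe\in\Q\otimes\mathcal{O}_k[1/p]^\times$ with $v(\tau_\qu\pi_\pe)=\delta_{\pe\qu}$ (Kronecker's delta). The reciprocity law gives
\begin{equation}\label{eq Frob}
a(\phi_\pe)=-\sum_{\qu\in S}a_\qu\,\ell(\tau_\qu\pi_\pe)\qquad(a\in V).
\end{equation}

\begin{lem}\label{lem rational}
Let $a\in V_0$ be rational and $\pe\in S$. Then $a(\phi_\pe)=0$ if and only if all coordinates of $a$ are equal.
\end{lem}
\begin{proof}
By \eqref{eq Frob}, $a(\phi_\pe)=0$ means that $\beta\coloneqq\prod_\qu(\tau_\qu\pi_\pe)^{a_\qu}$ is a rational power of $p$. Since $p$ is totally split, each $p$-adic prime of the Galois closure of $k$ divides $\tau_\qu(\pe)$ for exactly one $\qu$, and every $\qu$ occurs. The valuation of $\beta$ at such a prime is $a_\qu$. This proves the ``only if'' part. The converse holds because $\pi_\pe$ has norm $p$.
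\end{proof}

By Lemma~\ref{lem rational}, $\iota_\pe$ and $\phi_\pe$ are independent in $\Gamma$. So the completion of $\wtk$ above $\pe$ is the maximal abelian pro-$p$-extension of $\Q_p$, and the $p$-adic primes split completely in $L(\wtk)/\wtk$. We fix a prime of $L(\wtk)$ above each $\pe$. Its decomposition group in $G$ injects into $\Gamma$, so we may regard $\iota_\pe$ and $\phi_\pe$ as \emph{commuting elements of $G$}.

For $K\subseteq S$, let $Y_K$ be the quotient of $X$ by the $\Lambda$-submodule generated by all $[\iota_\pe,g]$ with $\pe\in K$ and $g\in G$. It is annihilated by $\iota_\pe-1$ for $\pe\in K$. We call $K$ \emph{admissible} if it is a proper subset of a CM-type, or a union of at most $d-2$ pairs.

\begin{lem}\label{lem direction}
Let $K$ be admissible and $\pe\in K$. Then there is $a\in V_0\cap\Hom(\Gamma,\Z_p)$ with $a(\phi_\pe)=0$ and $\{\qu\mid a_\qu=0\}=K$.
\end{lem}
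\begin{proof}
The space $U\coloneqq\{a\in V_0\mid a_\qu=0\text{ for }\qu\in K\}$ is spanned by rational vectors. By admissibility, $\dim U\geq2$ and no coordinate $a_\qu$ with $\qu\notin K$ vanishes identically on $U$. Such a coordinate kills some non-zero rational vector of $U$, whereas $a\mapsto a(\phi_\pe)$ kills none by Lemma~\ref{lem rational}. So these two linear forms are not proportional on $U$. A suitable multiple of a general element of $\{a\in U\mid a(\phi_\pe)=0\}$ has the required properties.
\end{proof}

\subsection{Non-trivial characters}
Let $\psi\neq\one$ be a character and $F/k$ the cyclic extension that it cuts out. Let $J(\psi)\subseteq S$ be the set of primes that split completely in $F$. For $\qu\in J(\psi)$, the chosen prime above $\qu$ extends $\tau_\qu$ to an embedding $F\to\Q_p$. Let $E_\psi\subseteq E'_\psi$ be the $\psi$-eigenspaces of $\Qb\otimes\mathcal{O}_F^\times$ and $\Qb\otimes\mathcal{O}_F[1/p]^\times$. By Dirichlet's unit theorem, $\dim E_\psi=d$. We call $\psi$ \emph{anticyclotomic} if complex conjugation carries it to $\psi^{-1}$. In this case $F/k^+$ is dihedral.

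\begin{lem}\label{lem reciprocity}
Let $0\neq\xi\in X(\psi)$, and let $c$ be as in Lemma~\ref{lem cocycle}. Then $c(\iota_\qu)\neq0$ for some $\qu\in J(\psi)$, and
\begin{equation}\label{eq rec}
\sum_{\qu\in J(\psi)}\bigl(c(\iota_\qu)\,\ell(\tau_\qu u)+c(\phi_\qu)\,v(\tau_\qu u)\bigr)=0\qquad(u\in E'_\psi).
\end{equation}
\end{lem}
\begin{proof}
On $\Gal(L(\wtk)/F)$, the map $c$ is a non-zero continuous homomorphism, and $c(ghg^{-1})=\psi(g)c(h)$ for $g\in G$. We view it as a homomorphism on the id\`ele class group of $F$. It is unramified outside $p$, and its local components above $S\setminus J(\psi)$ vanish by the last assertion of Lemma~\ref{lem cocycle}. For $\qu\in J(\psi)$ and $\sigma\in\Gal(F/k)$, its component at the prime defined by $\tau_\qu\sigma^{-1}$ is
\[
x\longmapsto\psi(\sigma)\bigl(c(\iota_\qu)\,\ell(\tau_\qu\sigma^{-1}x)+c(\phi_\qu)\,v(\tau_\qu\sigma^{-1}x)\bigr).
\]
The class number of $F$ is finite, so $c$ is ramified somewhere. This is the first assertion. The sum of the above components vanishes on $p$-units, and on $E'_\psi$ all $\sigma$ contribute equally. This gives \eqref{eq rec}.
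\end{proof}

\begin{lem}\label{lem vanishing}
Let $\psi\neq\one$ and $K\subseteq S$, and put $T\coloneqq J(\psi)\setminus K$. Then $Y_K(\psi)=0$ in each of the following cases.
\begin{enumerate}[label=(\arabic*)]
\item $\#T\leq1$.
\item $\psi$ is anticyclotomic, $T$ is a pair, and $d\geq3$.
\item $\psi$ is anticyclotomic, $T$ is a union of two pairs, and $d\geq13$.
\end{enumerate}
\end{lem}
\begin{proof}
If $0\neq\xi\in Y_K(\psi)$, then \eqref{eq cocycle} gives $c(\iota_\qu)=0$ for $\qu\in K\cap J(\psi)$. By Lemma~\ref{lem reciprocity}, it therefore suffices to show that the forms $\lambda_\qu\coloneqq\log\circ\tau_\qu$ $(\qu\in T)$ on $E_\psi$ are linearly independent over $\Qb_p$. Each of them is injective by Theorem~\ref{thm BB}, which settles (1). In the other cases we apply Theorem~\ref{thm WR} to $U=\Qb^{\,T}$ and $W=E_\psi$.

(2) Write $T=\{\qu,\overline\qu\}$. Then $\tau_{\overline\qu}=\tau_\qu\rho$ for some $\rho\in\Gal(F/k^+)\setminus\Gal(F/k)$, and $\rho E_\psi=E_{\psi^{-1}}$. Since $\psi\neq\psi^{-1}$, the operator $\kappa+\kappa'\rho$ is injective on $E_\psi$ for every non-zero $(\kappa,\kappa')\in U$. By Theorem~\ref{thm BB}, so is $\kappa\lambda_\qu+\kappa'\lambda_{\overline\qu}$. Hence $\theta=d/2>1$.

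(3) Write $T=\{\qu_1,\overline\qu_1,\qu_2,\overline\qu_2\}$. A non-zero element of $U$ gives a form
\[
u\longmapsto\log(\tau_{\qu_1}\alpha_1u+\tau_{\qu_2}\alpha_2u),\qquad \alpha_i=\kappa_i+\kappa_i'\rho_i,
\]
where, say, $\alpha_1\neq0$. We claim that its kernel $W_0$ has codimension at least $d/2$. By Theorem~\ref{thm BB}, we have $\tau_{\qu_1}\alpha_1u+\tau_{\qu_2}\alpha_2u=0$ for $u\in W_0$.

Embed the coefficient field $\Qb$ in $\mathbb{C}$. For an infinite place $w$ of $F$, extend the real logarithm $\ln|\cdot|_w$ linearly. Choosing one $w$ above each of the $d$ infinite places of $k$, we obtain coordinates $x_1,\dots,x_d$ on $\mathbb{C}\otimes_{\Qb}E_\psi$, by Dirichlet's unit theorem. For any $w$ above the $i$-th place, $\ln|u|_w$ and $\ln|\rho_1u|_w$ are non-zero multiples of $x_i(u)$. Replacing $w$ by $w\circ\sigma$ multiplies them by $\psi(\sigma)$ and $\psi(\sigma)^{-1}$, respectively. So we can choose $w$ such that $\ln|\alpha_1u|_w$ is a non-zero multiple of $x_i(u)$. Extend $w$ to $\Qb$ along $\tau_{\qu_1}$. Along $\tau_{\qu_2}$, this extension induces the $j$-th place of $k$ for some $j\neq i$, because $\tau_{\qu_1}\neq\tau_{\qu_2}$ on $k^+$. Thus, for every $i$, the space $W_0$ is killed by a form $x_i-\kappa x_j$ with $j\neq i$ and $\kappa\in\mathbb{C}$. A basis extracted from these forms must involve all $d$ coordinates, so it has at least $d/2$ members. The claim follows.

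If $\dim U'\leq2$, the claim gives $\dim(W/U'^\perp)\geq d/2$. If $\dim U'\geq3$, then $U'$ contains a non-zero vector supported on one pair, and $U'^\perp=0$ as in (2). Hence $\theta\geq d/4>3$.
\end{proof}

\subsection{The trivial character}
\begin{lem}\label{lem trivial}
If Leopoldt's Conjecture holds or $d\geq4$, then $Y_K(\one)=0$ for some admissible $K$.
\end{lem}
\begin{proof}
It suffices to find an admissible $K$ and $\qu\in S$ such that $\iota_\qu$, $\phi_\qu$ and the $\iota_\pe$ $(\pe\in K)$ span $\Q_p\otimes\Gamma=\Q_p\otimes G_\ab$. Indeed, for $\xi\in Y_K(\one)$, the map $(g,h)\mapsto\xi([g,h])$ is an alternating bilinear form on $G_\ab$ that vanishes on any two of these elements. So $\xi$ kills the commutator subgroup of $G$. That subgroup has finite index in $X$, hence $\xi=0$.

Under Leopoldt's Conjecture, take a CM-type $\Sigma\ni\qu$ and $K=\Sigma\setminus\{\qu\}$. An element $a\in V$ whose coordinates vanish on $\Sigma$ is a multiple of the indicator vector of $\overline\Sigma$. If also $a(\phi_\qu)=0$, then $a=0$ by Lemma~\ref{lem rational}.

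If $d\geq4$, let $K$ be the complement of two pairs $\{\qu,\overline\qu\}$ and $\{\er,\overline\er\}$. The forms $\log\circ\tau_\qu$ and $\log\circ\tau_\er$ on $\Qb\otimes\mathcal{O}_{k^+}^\times$ are injective and linearly independent over $\Qb$, by Theorem~\ref{thm BB} and Dirichlet's unit theorem. If they were proportional over $\Qb_p$, all their non-trivial $\Qb$-linear combinations would be injective. Then $\theta=(d-1)/2>1$, contrary to Theorem~\ref{thm WR}. So any $a\in V$ whose coordinates vanish on $K$ satisfies $a_\qu+a_{\overline\qu}=a_\er+a_{\overline\er}=0$. If moreover $a_\qu=0$, then $a$ is a multiple of a non-constant rational vector, and $a(\phi_\qu)=0$ forces $a=0$ by Lemma~\ref{lem rational}.
\end{proof}

\section{Non-vanishing at characters of finite order}\label{section nonvanishing}
The aim of this section is the following.
\begin{thm}\label{thm nonvanishing}
\begin{enumerate}[label=(\arabic*)]
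\item If Leopoldt's Conjecture holds or $d\geq4$, then $f(\one)\neq0$.
\item If Leopoldt's Conjecture and $(\ast)$ hold, then $f(\chi)\neq0$ for every character $\chi$.
\end{enumerate}
\end{thm}

\subsection{Removing ramified primes}
\begin{prop}\label{prop descent}
Let $\chi$ be a character with $f(\chi)=0$, and let $K\subseteq J(\chi)$ be admissible, where $J(\one)\coloneqq S$. If $K$ contains a pair, suppose that $\chi$ is trivial or anticyclotomic. Then $Y_K(\chi)\neq0$.
\end{prop}
\begin{proof}
Write $R_K$ for the local ring $R_B$ at $\chi$, where $B=\langle\iota_\pe\mid\pe\in K\rangle$. We show by induction on $\#K$ that the support of $Y_K$ contains a prime of $R_K$ of height at most one. This implies the assertion. For $K=\emptyset$, take a prime factor of $f$ that vanishes at $\chi$.

Let $K\neq\emptyset$. Obtain $K_0$ from $K$ by removing one prime if $K$ lies in a CM-type, and one pair otherwise. By induction, the support of $Y_{K_0}$ contains a prime of $R_{K_0}$ of height at most one. It is a principal ideal $(z)$, since $R_{K_0}$ is factorial. Let $\Qu$ be a prime of $R_K$ minimal over $z$. It has height at most one and lies in the support of $Y_{K_0}$.

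We claim that $\phi_\pe-1\notin\Qu$ for $\pe\in K\setminus K_0$. Suppose the contrary, and put $B'\coloneqq\langle B,\phi_\pe\rangle$. Some non-zero rational vector vanishes on $K$, so $\phi_\pe$ has infinite order in $\Gamma/B$ by Lemma~\ref{lem rational}. Thus $R_K/(\phi_\pe-1)=R_{B'}$ is regular of dimension $\dim R_K-1$, and $\Qu=(\phi_\pe-1)$. Take $a$ as in Lemma~\ref{lem direction}, and put $\psi(g)\coloneqq\chi(g)\zeta^{a(g)}$, where $\zeta$ is a root of unity of large $p$-power order. Then $\psi$ is a non-trivial character of $\Gamma/B'$ that agrees with $\chi$ on the torsion subgroup. So $\psi$ kills the kernel of $\Lambda\to R_{B'}$, and $Y_{K_0}(\psi)\neq0$. But $\psi$ is ramified at every prime of $S\setminus K$, so
\[
\pe\in J(\psi)\setminus K_0\subseteq K\setminus K_0.
\]
If $K\setminus K_0$ is a single prime, this contradicts Lemma~\ref{lem vanishing}(1). If it is a pair, then $d\geq3$ and $a_\qu+a_{\overline\qu}=0$ for all $\qu$. So $\psi$ is anticyclotomic and $J(\psi)\setminus K_0$ is that pair, which contradicts Lemma~\ref{lem vanishing}(2). The claim is proved.

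Let $\eta$ be the map from $\Lambda$ to the residue field of $\Qu$, and take $0\neq\xi\in Y_{K_0}(\eta)$. For $\pe\in K\setminus K_0$ we have $\eta(\iota_\pe)=1$ and $\eta(\phi_\pe)\neq1$, so $\xi([\iota_\pe,G])=0$ by Lemma~\ref{lem cocycle}. Hence $\xi$ factors through $Y_K$, and $\Qu$ lies in the support of $Y_K$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm nonvanishing}: the unconditional cases}
Part (1) follows from Proposition~\ref{prop descent} and Lemma~\ref{lem trivial}. For (2), assume Leopoldt's Conjecture and let $\chi\neq\one$. In each of the following cases we choose an admissible $K\subseteq J(\chi)$ with $Y_K(\chi)=0$. Then $f(\chi)\neq0$ by Proposition~\ref{prop descent}.

If $J(\chi)$ contains no pair, let $K$ be $J(\chi)$ with one prime removed (or $K=\emptyset$ if $J(\chi)=\emptyset$), and use Lemma~\ref{lem vanishing}(1).

Suppose that $J(\chi)$ contains a pair $\{\pe,\overline\pe\}$. By Leopoldt's Conjecture, the plus part of $\Gamma$ maps isomorphically to $\Gal(k^\cy_\infty/k)$, so it is generated by $\iota_\pe\iota_{\overline\pe}$. Hence $\chi$ is anticyclotomic, and $J(\chi)$ is a union of pairs.
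\begin{itemize}
\item If $J(\chi)\neq S$ and $d=2$, take $K=\{\pe\}$ and use Lemma~\ref{lem vanishing}(1).
\item If $J(\chi)\neq S$ and $d\geq3$, remove one pair from $J(\chi)$ and use Lemma~\ref{lem vanishing}(2).
\item If $J(\chi)=S$ and $d\geq13$, remove two pairs from $S$ and use Lemma~\ref{lem vanishing}(3).
\end{itemize}
A character with $J(\chi)=S$ factors through $A'(k)$. So the proof is complete in cases (a) and (b) of $(\ast)$.

\subsection{Proof of Theorem~\ref{thm nonvanishing}: case (c)}\label{subsection AI}
It remains to treat an anticyclotomic character $\chi\neq\one$ with $J(\chi)=S$. We suppose that $f(\chi)=0$, derive an algebraic relation between logarithms, and show that it contradicts (c).

Let $P\subseteq\Qb_p\otimes V_0$ be the plane spanned by $(1,\dots,1)$ and a rational vector with pairwise distinct coordinates. Then \emph{a non-zero element of $P$ has at most one vanishing coordinate}. Let $\Gamma_\chi\subseteq\Gamma$ be the kernel of $\chi$, and $B\subseteq\Gamma_\chi$ the subgroup annihilated by $P$. The ring $R_B$ has dimension $2$, and $f$ lies in one of its height one primes $\Qu$. By the Krull--Akizuki theorem, $R_B/\Qu$ is dominated by a discrete valuation ring $(\mathcal{O},\mathfrak{m})$ whose residue field is finite over $\Q_p(\chi)$. We embed this residue field in $\Qb_p$ so that the natural map $\eta\colon\Lambda\to\mathcal{O}$ reduces to $\chi$.

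Since $\eta(f)=0$, there is a non-zero $\Lambda$-linear map $\xi\colon X\to\mathcal{O}$. After scaling, it is non-zero modulo $\mathfrak{m}$. Form $c$ as in Lemma~\ref{lem cocycle}, using an element $u$ with $\chi(u)\neq1$. Then $c$ has values in $\mathcal{O}$, and Lemma~\ref{lem reciprocity} applies to its reduction $b$. In particular, the vector with coordinates $b_\qu\coloneqq b(\iota_\qu)$ is non-zero.

The elements $g-1$ $(g\in\Gamma_\chi)$ generate the maximal ideal of $R_B$, so their images generate a non-zero ideal $(\varpi)\subseteq\mathfrak{m}$. The map $a(g)\coloneqq(\eta(g)-1)/\varpi\bmod\mathfrak{m}$ is a non-zero $\Z_p$-linear form on $\Gamma_\chi/B$, hence an element of $P$. Applying \eqref{eq cocycle} to $[\iota_\qu,\phi_\qu]=1$ and dividing by $\varpi$, we obtain
\[
a_\qu\,b(\phi_\qu)=b_\qu\,a(\phi_\qu)\qquad(\qu\in S).
\]
Choose $\pi'_\qu\in E'_\chi$ with $v(\tau_\er\pi'_\qu)=\delta_{\qu\er}$ for all $\er\in S$. By \eqref{eq Frob} and \eqref{eq rec}, the following system with $\mu=\log$ has a solution $(a,b)\in\mathbb{P}(P)\times\mathbb{P}^{2d-1}$:
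\begin{align}
\sum_{\er}b_\er\,\mu(\tau_\er u)&=0 &&(u\in E_\chi),\label{eq sys1}\\
a_\qu\sum_{\er}b_\er\,\mu(\tau_\er\pi'_\qu)&=b_\qu\sum_{\er}a_\er\,\mu(\tau_\er\pi_\qu) &&(\qu\in S).\label{eq sys2}
\end{align}

Let $F$ be the field cut out by $\chi$, and let $k'\subseteq F'$ be the Galois closures of $k$ and $F$ over $\Q$. Let $\mu$ vary in the affine space $\Hom(\mathcal{O}_{F'}[1/p]^\times/p^\Z,\Qb_p)$. As projective varieties are complete, the set of $\mu$ for which the system is solvable is Zariski closed and defined over $\Qb$. It contains $\log$, whose coordinates are algebraically independent by (c). So the system is solvable for every $\mu$.

Consider
\[
\nu(x)\coloneqq v(x)-\frac{v(N_{F'/k'}x)}{[F':k']}.
\]
This homomorphism vanishes on units and on $k'^\times$, hence on $p$ and on each $\tau_\er\pi_\qu$. The field $F$ does not embed in the CM-field $k'$, because complex conjugation acts non-trivially on $\Gal(F/k)$. So $\Gal(F'/k')$ acts on $\tau_\er E'_\chi$ through a non-trivial character, and the norm kills this space. Therefore $\nu(\tau_\er\pi'_\qu)=\delta_{\qu\er}$.

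Take $\mu=\log+s^{-1}\nu$ with $s\neq0$. We find that the system consisting of \eqref{eq sys1} for $\log$ and \eqref{eq sys2} for $s\log+\nu$ is solvable. By closedness again, it is solvable for $s=0$. Then \eqref{eq sys2} reads $a_\qu b_\qu=0$ for all $\qu$. By the choice of $P$, the vector $b$ has exactly one non-zero coordinate. Now \eqref{eq sys1} contradicts Theorem~\ref{thm BB}. This finishes the proof of Theorem~\ref{thm nonvanishing}. \qed

\section{Proofs of the main results}\label{section proofs}
\subsection{Proof of Theorems~\ref{thm bound} and \ref{thm main}}
Take a CM-type $\Sigma$. We apply Proposition~\ref{prop bound} with $(g_j,h_j)$ running over the $(\iota_\pe,\phi_\pe)$ with $\pe\in\Sigma$. Condition (1) is Theorem~\ref{thm nonvanishing}. Since $V=V_0$, the annihilator of $B$ in $V$ is the line spanned by the indicator vector of $\overline\Sigma$. This vector kills no $\phi_\pe$ by Lemma~\ref{lem rational}, so (2) holds. The kernel of $Q\to\Gamma/B$ is a quotient of $\calT(k)$. Hence $f(\one)$ divides $\#\calT(k)$, which is Theorem~\ref{thm bound}.

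If $k$ is $p$-rational, Leopoldt's Conjecture holds and $\calT(k)=0$. So $f$ is a unit, which is Theorem~\ref{thm main}. \qed

\subsection{Proof of Theorem~\ref{thm quartic}}
We write $X_p(k)$ additively and put $S=\{\pe_1,\overline\pe_1,\pe_2,\overline\pe_2\}$. The extension $M_p(k^+)/(k^+)^\cy_\infty$ is unramified, hence trivial. So Leopoldt's Conjecture holds, and the plus part of $X_p(k)$ maps isomorphically to $\Gal(k^\cy_\infty/k)$. Therefore
\[
\iota_{\pe_i}=\gamma+\alpha_i,\qquad\iota_{\overline\pe_i}=\gamma-\alpha_i,\qquad\phi_{\pe_i}=-\phi_{\overline\pe_i}=\phi_i\qquad(i=1,2),
\]
where $\gamma$ generates the plus part and $\alpha_i,\phi_i$ lie in the minus part. These five elements generate $X_p(k)$, because $A'(k)=0$.

Let $a\colon\Gamma\to\Z_p$ be a homomorphism with $a(\phi_1)a(\phi_2)\neq0$. For $\pe\in S$, let $g_\pe$ generate the kernel of $a$ on $\langle\iota_\pe,\phi_\pe\rangle$, and put $Q\coloneqq G_\ab/\langle g_\pe\mid\pe\in S\rangle$. It suffices to choose $a$ so that $Q$ is procyclic. Then Proposition~\ref{prop bound} applies to the $(g_\pe,\phi_\pe)$ with $t=1$, by Theorem~\ref{thm nonvanishing}. We use the following rule: if $x,y\in\langle\iota_\pe,\phi_\pe\rangle$ and $a(y)=na(x)$ with $n\in\Z_p$, then $y=nx$ in $Q$.

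Suppose first that $\phi_1,\phi_2\in p\Gamma$. Then $\gamma,\alpha_1,\alpha_2$ form a basis of $\Gamma$, and we let $a$ take the value $1$ on each of them. We have $a(\phi_i)\neq0$ by Lemma~\ref{lem rational}. In $Q$ we get $\gamma-\alpha_i=0$ and $\phi_i\in\Z_p(\gamma+\alpha_i)$. So $\gamma$ generates $Q$.

Otherwise, we may assume that $\phi_1\notin p\Gamma$. On the minus part of $\Gamma$, choose $a$ so that $a(\phi_1)\in\Z_p^\times$ and $a(\alpha_1),a(\alpha_2)\in\Q$. This is possible because the first condition is open. Then $a(\phi_2)\neq0$ by Lemma~\ref{lem rational}. For any value $a(\gamma)\in\Z_p$ we have $\gamma\pm\alpha_1\in\Z_p\phi_1$ in $Q$, so $\gamma,\alpha_1\in\Z_p\phi_1$. We choose this value as follows.
\begin{itemize}
\item If $a(\alpha_2)=na(\phi_2)$ with $n\in\Z_p$, put $a(\gamma)=a(\phi_2)$. Then $\gamma\pm\alpha_2=(1\pm n)\phi_2$ in $Q$, so $\phi_2=\gamma$ and $\alpha_2=n\gamma$.
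\item If not, put $a(\gamma)=a(\alpha_2)$. Then $\gamma-\alpha_2=0$ and $\phi_2\in\Z_p(\gamma+\alpha_2)$ in $Q$.
\end{itemize}
In both cases $\phi_1$ generates $Q$. \qed

\subsection{Proof of Theorem~\ref{thm weak}}
We first show that $X_\Gamma$ is infinite, by a count similar to those in \cite[Lemma~3.9]{Fu22} and \cite{MO}. Write $\rank_{\Z_p}\Gamma=d+1+\delta$, and let $G_S$ be the Galois group of the maximal $p$-ramified pro-$p$-extension of $k$. By Tate's Euler characteristic formula, $H_2(G_S,\Z_p)$ has rank $\delta$. The five-term sequence in homology gives an exact sequence
\[
H_2(G_S,\Z_p)\longrightarrow{\textstyle\bigwedge^2}\Gamma\longrightarrow X_p(\wtk)_\Gamma.
\]
The kernel of $X_p(\wtk)\to X$ is generated over $\Lambda$ by one element for each $\pe\in S$, namely the commutator of two generators of the maximal pro-$p$ Galois group of $\Q_p$ (compare \cite[Lemma~3.4]{Y}). Since $d\geq4$,
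\[
\rank_{\Z_p}X_\Gamma\geq\binom{d+1+\delta}{2}-\delta-2d\geq\frac{d(d-3)}{2}>0.
\]
So the augmentation ideal of $\Lambda$ contains a minimal prime $\Qu$ of the support of $X$. Since $f(\one)\neq0$ by Theorem~\ref{thm nonvanishing}(1), the height of $\Qu$ is at least $2$. A minimal prime of the support is an associated prime, so $X$ contains a copy of the pseudo-null module $\Lambda/\Qu$. \qed

\section{An example}\label{section example}
Let $p=3$ and $k=\Q(\sqrt{-23},\sqrt{-107})$. The prime $3$ is totally split in $k$. Both imaginary quadratic subfields have class number $3$, and their primes above $3$ are not principal. The real subfield $k^+=\Q(\sqrt{2461})$ has class number $1$. So the $3$-class group of $k$ is $(\Z/3\Z)^2$ and $A'(k)=0$. The unit
\[
\varepsilon=\Bigl(\frac{5929383\sqrt{23}+2749043\sqrt{107}}{2}\Bigr)^2
\]
of $k^+$ is such that $\varepsilon+1$ has valuation $1$ at both primes above $3$. Hence $X_3(k^+)\simeq\Z_3$ and $X((k^+)^\cy_\infty)=0$. By Theorem~\ref{thm quartic}, GGC is true for $(k,3)$.

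This field is not $3$-rational. Indeed, $(1+\sqrt{-107})/2$ generates the cube of a prime above $3$ and is locally a cube at both primes above $3$, but it is not a global cube. So neither Theorem~\ref{thm Y} nor Theorem~\ref{thm Fujii} applies to $k$.

\end{document}
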